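# Removable and irremovable domain wall states in coupled dimer chains

Claude

*Autonomous unpublished manuscript*

In a recent comment [1], Jeong and Kim re-examined the domain walls that Huda *et al.* [2] built from chlorine vacancies on Cu(100), and a reply followed [3]. The comment regards a wall state as topological when its existence does not depend on the hoppings at the wall. It identifies such states from the Zak phases of the uncoupled chains and proposes an $AA\to AB$ wall with one additional atom. On numerical evidence, it concludes that this wall keeps its state at any interchain coupling. However, the coupling breaks the chiral symmetry that protects the Su–Schrieffer–Heeger (SSH) state. Studies of the coupled chains invoke charge pumping, low-energy symmetries or inversion invariants [4–7], which do not fix the number of states at a given wall. Rigorous criteria for interface states [8–11] treat single-channel systems. Here, we determine exactly how many in-gap states cannot be removed by tuning the hoppings at a wall, for every wall and every coupling at which the gap is open. This number drops at an explicit critical coupling, although the bulk gap does not close there. We also prove that the proposed wall binds a state until the gap closes.

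First, we specify the model [4]. We number the atoms along the zigzag, so that even and odd sites form the two chains. Sites $n$ and $n+1$ are joined by the interchain coupling $\delta>0$. In a ground state, sites $4j+1,\dots,4j+4$ form a tetramer containing two dimers with hopping $t$. The other intrachain hoppings are $t'$, with $0<t'<t$, and all on-site energies vanish. We write

$$s=t+t',\qquad d=t-t',\qquad p=tt'.$$

The central gap $(E_-,E_+)$, between the second and third bands, is open exactly when $\delta<s$, which we assume throughout (Supplementary Note 1). An outer gap may separate the third and fourth bands. For the negative hoppings of the experiment the energy axis is reversed, and the central gap is the upper gap of ref. 1.

A domain wall consists of a finite core between two leads, each of which is a ground state ending with a complete tetramer. The core may have any length and may contain missing or additional atoms. Its intrachain hoppings are arbitrary real numbers. Its interchain hoppings are real and at most $\delta$ in magnitude. As in the zigzag, an atom is bonded to at most two atoms of the other chain, and two such partners are neighbors in their own chain.

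Let $q\in\{0,1,2\}$ be the number of chains with an odd number of core atoms. The $AA\to AB$ wall of Huda *et al.* has $q=0$, the chiral walls of ref. 1 have $q=1$, and the $AA\to BB$ wall has $q=2$. We define $\nu$ as the smallest number of central-gap states over all allowed hoppings. Any finite number of tetramers may be included in the core, which does not change $q$.

Next, we give $\nu$ in all cases.

**Result 1.** *The number $\nu$ is given by Table 1. Each minimum is attained by a wall that has no state in the outer gap.*

**Table 1. Number of irremovable domain wall states.**

| Regime | Condition | $q=0$ | $q=1$ | $q=2$ |
|---|---|---|---|---|
| I | $E_+>\delta$ | 0 | 1 | 2 |
| II | $E_+\le\delta$ and $-E_-E_+>2\delta^2$ | 0 | 1 | 1 |
| III | otherwise | 0 | 0 | 0 |

*Regime I is the interval $\delta<\delta_c$. If $s^2\ge 9p$, then $\delta_c=s/3$. Otherwise, $\delta_c$ is the positive root of*

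$$\delta_c^2\,(s+\delta_c)^2=4p\,(d^2-\delta_c^2). \tag{1}$$

*Regime II is empty for $t'\ge t/20$. In that case $\nu=q$ for $\delta<\delta_c$, and $\nu=0$ for $\delta_c\le\delta<s$.*

The protection arises because only half of the interchain bonds violate a suitably chosen sublattice symmetry. These bonds are disjoint, so they cannot push the $q$ zero modes out of $[-\delta,\delta]$. Conversely, a triangle of three consecutive atoms changes the parity of a chain, and its levels can avoid the gap throughout regime III. A lead ending with a complete tetramer contributes no state in either gap (Supplementary Notes 2 and 3). In particular, the states reported in the outer gap [2,6] are never protected against changes of the core.

Furthermore, short walls retain a weaker form of protection that can extend beyond $\delta_c$. We call the last two atoms of each lead the contact atoms.

**Result 2.** *Suppose that $\delta(3s-\delta)<8p$. Place any finite cluster between the leads, and allow arbitrary changes to finitely many matrix elements that involve a contact atom. The smallest possible number of central-gap states equals the number of levels of the isolated cluster in that gap.*

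The wall proposed in ref. 1 has a single core atom. Under the condition of Result 2, its state survives all such changes if and only if the bare atomic level lies in the gap (Supplementary Note 4). For unmodified hoppings, no condition is needed (Supplementary Note 5).

**Result 3.** *Consider the single-atom wall with hopping $\delta$ on the bonds $(0,\pm1)$ and hopping $t'$ on the bonds $(0,\pm2)$ and $(-1,1)$. It has a mirror-even state in the central gap for all $0<t'<t$ and $0<\delta<t+t'$.*

To illustrate these results, we take $t=0.14$ eV, $t'=0.04$ eV and $\delta=0.07$ eV from the hoppings tabulated for the vacancy lattice [2]. Equation (1) gives $\delta_c\approx0.054$ eV, so these chains are in regime III, although their gap closes only at $\delta=0.18$ eV. Result 2 applies, and $E=0$ lies in the gap. Thus, the proposed state survives every change of the bonds around the contact atoms.

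Nevertheless, the same state disappears if the wall atom and the next tetramer are coupled into a five-membered ring with all hoppings equal to $\delta$, weakly attached to the leads. The ring levels are $0.14$, $0.043$ and $-0.113$ eV, whereas the central gap lies within $(-0.077,0.040)$ eV. This deformation keeps every atom, every hopping sign and both bulk phases (Supplementary Note 6).

Note that the optimal triangle contains one hopping of reversed sign. If all hoppings must have the same sign, the protection in regimes I and II still holds, and the central gap can be emptied whenever $E_+(E_+-E_-)<2\delta^2$. We have not found the exact threshold between these two conditions. Our results also assume a uniform bulk $\delta$, and we do not claim that the ring fits the chlorine lattice.

In summary, the Zak phases of the uncoupled chains count the irremovable states correctly below $\delta_c$, even though chiral symmetry is broken. In regime III, a wall may still bind a robust state, but that state depends on the structure of the core. Atom manipulation, which changes the core while leaving the bulk intact, is well suited to distinguishing these two situations.

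## Supplementary Information

### Supplementary Note 1. Bulk bands and critical coupling

With $x=2+2\cos k\in[0,4]$, expansion of the $4\times4$ Bloch determinant gives

$$P(E,x)\equiv\det(E-H_k)=(E^2-d^2-px)^2-4\delta^2E^2+4\delta^4-x\delta^2(2sE+s^2+\delta^2). \tag{S1}$$

At $k=0$ the levels are $-s$ (twice) and $s\pm2\delta$. At $k=\pi$ they are $\pm e_-$ and $\pm e_+$, where $e_\pm=\sqrt{\delta^2+(d\pm\delta)^2}$. For $\delta\ge s$, the second and third bands touch. For $\delta<s$, the first two bands touch, and any outer gap lies within $(e_-,e_+)$.

Let $\delta<s$ and $E_0=-\delta^2/s$. In units $s=1$, with $u=\delta^2$ and $y=x/4$,

$$P(E_0,x)=[y-u^2+d^2(1-y)]^2+4u(1-u)(u-y).$$

This is positive for $y<u$. It exceeds $(y-2u+u^2)^2$ for $u\le y<1$, and it equals $(1-u)^4$ at $y=1$. Since $-s<E_0<s-2\delta$, the central gap is open and

$$-\min(e_-,s)\le E_-<E_0<E_+\le\min(e_-,\,s-2\delta). \tag{S2}$$

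The identity $P(-E,x)-P(E,x)=4s\delta^2xE$ also shows that $|E_-|\ge E_+$.

**Band edges.** In the central gap, $P$ is positive and strictly convex in $x$. Hence $P(E_\pm,x)$ has exactly one zero $x_\pm\in[0,4]$, with the following properties.

- **(a)** $x_-\ne4$, because $\partial_xP(-s,4)=\delta^2(s^2-\delta^2)>0$.
- **(b)** If $x_+=4$, then $E_+=s-2\delta$ and $\delta(3s-\delta)\ge8p$, because $\partial_xP(s-2\delta,4)=\delta(s-\delta)[8p-\delta(3s-\delta)]$ must be nonpositive. This implies $\delta>2t'$.
- **(c)** If $x_\pm=0$, then $E_\pm=\pm e_-$ and $|E_\pm|>\delta$. The case $\delta=d$ is excluded, since there $\partial_xP(\pm\delta,0)=-\delta^2(s\pm\delta)^2<0$.

**Critical coupling.** We have $P(\delta,\kappa^2)=f(\kappa)f(-\kappa)$, where

$$f(\kappa)=p\kappa^2-\delta(s+\delta)\kappa+d^2-\delta^2,\qquad f(2)=(s-3\delta)(s+\delta).$$

The inequality $E_+>\delta$ holds exactly when $\delta<s-2\delta$ and $P(\delta,x)>0$ on $[0,4]$. This is equivalent to $f>0$ on $[0,2]$, and in particular it implies $\delta<d$. Since $f$ decreases with $\delta$, the condition defines an interval $\delta<\delta_c$.

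At $\delta=s/3$, we have $f(2)=0$ and the vertex of $f$ is at $\kappa=2s^2/(9p)$. If $s^2\ge9p$, then $\delta_c=s/3$. Otherwise $\delta_c<s/3$, the vertex lies inside the interval, and the vanishing of the discriminant gives Eq. (1).

Regime II requires $e_-\ge|E_-|>2\delta$, and hence $\delta_c\le\delta<d/(1+\sqrt3)$. If $s^2<9p$, Eq. (1) gives $\delta_c>d/\sqrt5$, which excludes this. If $\delta_c=s/3$, it is excluded by $t'\ge t/20$, since $21/19>3/(1+\sqrt3)$.

### Supplementary Note 2. Absence of end states at a complete tetramer

We show that the lead $n\ge1$ has no eigenvalue in either gap. The left lead is equivalent to it by the inversion $n\to1-n$.

For $a_j=(\psi_{4j+1},\psi_{4j+2})^T$ and $b_j=(\psi_{4j+4},\psi_{4j+3})^T$, the bulk equations read

$$Za_j=Ab_j+Bb_{j-1},\qquad Zb_j=Aa_j+Ba_{j+1},$$

$$Z=E-\delta\sigma_x,\qquad A=\begin{pmatrix}0&t\\t&\delta\end{pmatrix},\qquad B=\begin{pmatrix}\delta&t'\\t'&0\end{pmatrix}.$$

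Define

$$W=E^2-\delta^2,\qquad Y=E^2-2\delta^2,\qquad F=sE+\delta^2,\qquad \tilde Z=E+\delta\sigma_x .$$

Since $\tilde ZZ=W$, eliminating $a_j$ gives, for every $E$,

$$Lb_{j+1}+Db_j+L^Tb_{j-1}=0, \tag{S3}$$

with $L=B\tilde ZA$ and $D=A\tilde ZA+B\tilde ZB-WZ$. Multiplying out, we find

$$\begin{aligned}
L-L^T&=i\delta F\sigma_y,\\
Q_+\equiv L+L^T+D&=(E+s)\,[F-W+\delta(E+s)\sigma_x],\\
Q_-\equiv L+L^T-D&=E(Y-d^2)+2\delta^2d\,\sigma_z-\delta(Y+d^2)\sigma_x .
\end{aligned} \tag{S4}$$

Suppose that a real end state exists at an energy $E$ in a gap, so that $E+s>0$. Because $A$ and $B$ are invertible, it extends to a solution of the bulk equations with $b_{-1}=0$.

The four Bloch multipliers come in pairs $z,1/z$, and none lies on the unit circle. The solutions decaying to the right therefore form a two-dimensional space, with multipliers $0<|z_{1,2}|<1$. By the Cayley–Hamilton theorem,

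$$b_{j+1}=\mu b_j-\lambda b_{j-1},\qquad \mu=z_1+z_2,\quad\lambda=z_1z_2 ,$$

where $\mu$ and $\lambda$ are real.

Put $c=b_0$. If $c=0$, all $b_j$ vanish, so $Za_j=0$ and $Aa_j=-Ba_{j+1}$. Then $a_j\propto(1,\pm1)^T$, and the images of this vector under $A$ and $B$ must be parallel. Their determinant is $-\delta(s\pm\delta)\neq0$, a contradiction. We may thus normalize $|c|=1$.

Equation (S3) at $j=-1$ and $j=0$ gives $L^Tc=\lambda Lc$ and $Dc=-\mu Lc$. Consequently,

$$(L-L^T)c=(1-z_1z_2)Lc,\qquad Q_\pm c=(1\mp z_1)(1\mp z_2)Lc . \tag{S5}$$

All three prefactors are positive. The first relation gives $c^TLc=0$, so that $c^TQ_\pm c=0$. In terms of $X=c^T\sigma_xc$ and $\Delta=c^T\sigma_zc$, these two equations give

$$\delta(E+s)X=W-F,\qquad \delta^2d(E+s)\Delta=d^2W-YF, \tag{S6}$$

where we used $E(E+s)=W+F$.

Projecting the three left-hand sides of Eq. (S5) on $(c_2,-c_1)$ yields

$$\delta F,\qquad -\delta(E+s)^2\Delta,\qquad 2\delta^2dX+\delta(Y+d^2)\Delta .$$

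By Eq. (S6), these are positive multiples of

$$F,\qquad T_1=YF-d^2W,\qquad T_2=d^2W(E^2+d^2)-F(Y^2+d^2E^2).$$

Hence $F$, $T_1$ and $T_2$ either all vanish or all have the same sign. If they vanish, then $F=W=0$, which forces $\delta=s$. Otherwise, the identity

$$(E^2+d^2)T_1+T_2=2\delta^2F(Y-d^2)$$

implies $Y>d^2$.

This is impossible in the central gap, where $E^2<e_-^2<d^2+2\delta^2$. In the outer gap, $Y>d^2$ gives $E>d$ and $F>dE+\delta^2>0$. Then

$$F(Y^2+d^2E^2)>dE\cdot2YdE+\delta^2d^2(d^2+E^2)\ge d^2(Y+\delta^2)(E^2+d^2).$$

Since $Y+\delta^2=W$, we obtain $T_2<0<F$, again a contradiction. ∎

### Supplementary Note 3. Proof of Result 1

The essential spectrum of every wall consists of the bulk bands. Any spectrum in a gap therefore consists of bound states.

**Lower bounds.** Write $H=H_0+V$, where $H_0$ contains the intrachain hoppings. Let $\Lambda=\pm1$ alternate along each chain, so that $H_0$ anticommutes with $\Lambda$. The essential spectrum of $H_0$ avoids $(-d,d)$. Its block from $\Lambda=+1$ to $\Lambda=-1$ is thus a Fredholm operator, whose index is unchanged by finitely many bonds.

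Cut the core into dimers and $q$ isolated atoms, at most one per chain, and choose $\Lambda=+1$ on these atoms. An SSH lead ending with a complete dimer has no zero mode. Each odd chain therefore has index 1, and the total index is $q$.

Split $V=V_a+V_c$ into the parts that anticommute and commute with $\Lambda$. Two interchain partners of an atom have opposite $\Lambda$. Each part thus consists of disjoint bonds, and $\|V_a\|,\|V_c\|\le\delta$. A related partition argument bounds the median eigenvalues of finite graphs [12].

In regime I, we have $\delta<d$ and $[-\delta,\delta]\subset(E_-,E_+)$. The operator $H_0+\eta V_a$ is chiral and Fredholm for $0\le\eta\le1$. Its index is constant, so $H_0+V_a$ has at least $q$ zero modes. On their span, $\|H\psi\|=\|V_c\psi\|\le\delta\|\psi\|$. By the spectral theorem, $H$ has at least $q$ states in $[-\delta,\delta]$.

In regime II with $q\ge1$, take a normalized zero mode $\psi$ of $H_0$ on the $\Lambda=+1$ atoms of an odd chain. Each of these atoms has at most two interchain partners, and no partner is shared. Thus $\langle\psi|H|\psi\rangle=0$ and $\|H\psi\|^2\le2\delta^2$, so that

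$$\langle\psi|(H-E_-)(H-E_+)|\psi\rangle\le2\delta^2+E_-E_+<0 .$$

As in the Temple–Kato bound [13], $H$ must have spectrum in $(E_-,E_+)$.

**Optimal walls.** Enlarge the core to the right, so that it ends with a long regular stretch of the zigzag. There is a unique $m\in\{0,1,2,3\}$ for which removing the last $m$ sites leaves an even number of core atoms in each chain. These values correspond to $q=0,1,2,1$, respectively. The same holds for any final block whose length is $m$ modulo 4.

Reserve such a block. Pair the other core atoms into isolated intrachain dimers with hopping $e_+$, and disconnect the leads. The dimer levels $\pm e_+$ lie in neither gap, and the leads contribute no state by Note 2. Only the reserved block remains.

For $q=0$, we take the block to be empty. In regimes I and II with $q=1$, we use one isolated atom, together with one more dimer if $m=3$. This gives one state. In these regimes with $q=2$, we use two atoms joined by $\delta$. Their levels $\pm\delta$ give two states in regime I and at most one in regime II.

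In regime III, set

$$y=\min(\delta,\,2\delta^2/|E_-|),\qquad \tau=2\delta^2/y-y\ge\delta .$$

Consider three consecutive sites with two interchain hoppings $\delta$ and intrachain hopping $-\tau$. The odd level is $\tau$, and the even levels solve $E^2+\tau E=2\delta^2$. The three levels therefore satisfy

$$-2\delta^2/y\le E_-,\qquad E_+\le y\le\tau .$$

Moreover, $\tau$ equals either $\delta$ or $|E_-|-y$, so $\tau\le e_-$. The triangle has no level in either gap. Three, two or one such triangles fill a block with $m=1,2$ or $3$, respectively.

All these walls attain the lower bounds and have no level in $(e_-,e_+)$. ∎

### Supplementary Note 4. Proof of Result 2

**Counting formula.** Let $S$ be a finite set of sites of a Hamiltonian $K$, and let $K'$ be obtained by deleting $S$. Let $\mathcal M(E)$ be the Schur complement of $E-K$ on $S$. Choose $E_1<E_2$ in the central gap, avoiding the eigenvalues of $K$ and $K'$. The numbers $\mathcal N$ of eigenvalues between them obey

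$$\mathcal N(K)=\mathcal N(K')+n_+[\mathcal M(E_2)]-n_+[\mathcal M(E_1)], \tag{S7}$$

where $n_+$ counts positive eigenvalues.

This is the standard inertia count [14,15]. To see it, raise a uniform potential on $S$ from zero to infinity. The eigenvalues in the gap rise toward those of $K'$. One of them crosses $E$ whenever the potential equals an eigenvalue of $\mathcal M(E)$.

All operators below have finitely many eigenvalues in the gap, since they are finite-rank modifications of gapped ones. We take $E_1$ and $E_2$ sufficiently close to $E_-$ and $E_+$.

**Bulk Green's function.** Let $\mathcal G(E)$ be the $2\times2$ block of the bulk resolvent on $b_0$. By inversion, it equals the block on $a_0$. The Schur complement of $E-H_k$ on $b$ is $-(D+Le^{ik}+L^Te^{-ik})/W$, and this numerator has determinant $WP$. Integrating the inverse over $k$, we obtain

$$\mathcal G=-I\,\mathrm{adj}[D+\bar c\,(L+L^T)],\qquad I=\int\frac{dk}{2\pi P},\qquad \bar c=\frac1I\int\frac{\cos k\,dk}{2\pi P}.$$

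Equation (S4) then gives

$$\det\mathcal G=I^2\,[\,W P(E,2+2\bar c)+\delta^2F^2(1-\bar c^2)\,]. \tag{S8}$$

As $E\to E_\pm$, the weight $1/P$ concentrates at $x_\pm$. Also $\mathrm{tr}\,\mathcal G\to\mp\infty$, because it is half the trace of the resolvent over a unit cell.

If $0<x_\pm<4$, the bracket in Eq. (S8) has a positive limit, since $F$ vanishes only at $E_0$. If $x_\pm=0$, the bracket is positive near the edge, because $W>0$ by property (c). Together with property (a), this proves

$$\mathcal G(E_1)>0\ \text{ always},\qquad \mathcal G(E_2)<0\ \text{ if }x_+\ne4 . \tag{S9}$$

**Shortened leads.** Delete sites 1 and 2 from the bulk. What remains is a complete left lead, which has no gap state, and the half-chain $n\ge3$. By Eq. (S7), the number of central-gap states of this half-chain is

$$\rho=2-n_+[\mathcal G(E_2)]. \tag{S10}$$

Under the hypothesis of Result 2, property (b) gives $x_+\ne4$, so $\rho=2$.

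Now delete the four contact atoms from the wall. This leaves the isolated cluster and two shortened leads, with $\mathcal N_{\rm cluster}+4$ states in total. By Eq. (S7), restoring four sites lowers the count by at most four, whatever their matrix elements. Thus $\mathcal N\ge\mathcal N_{\rm cluster}$. By Note 2, equality holds when the cluster and the two unmodified leads are disconnected. ∎

### Supplementary Note 5. Proof of Result 3

Let $g(E)$ be the block of the lead resolvent on $a_0$. It is regular throughout the gap by Note 2. The matrix $G=g^{-1}$ is a Schur complement and increases with $E$ between its finitely many poles. The bulk Schur complement on $(a_0,b_{-1})$ is

$$\begin{pmatrix}G&-B\\-B&G\end{pmatrix}.$$

Hence $\mathcal G^{-1}=G-BgB$. The matrices $\Gamma_\pm=(G\mp B)^{-1}$ are the bulk resolvent blocks on the combinations $(a_0\pm b_{-1})/\sqrt2$.

**Signatures.** The matrices $g\pm B^{-1}$ are invertible throughout the gap. Otherwise, a decaying solution with $a_0=\mp b_{-1}$ would extend by inversion to a bound state of the bulk. At $\delta=0$ and $E=0$, we have $g=0$, and $B^{-1}$ has signature zero. Continuing along $E_0(\delta)$ and then across the gap, we find that $g\pm B^{-1}$ always has signature zero.

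Evaluate the signature of each of

$$\begin{pmatrix}G&1\\1&\mp B^{-1}\end{pmatrix},\qquad\begin{pmatrix}G&-B\\-B&G\end{pmatrix}$$

in two ways. The first gives $\mathrm{sig}(G\pm B)=\mathrm{sig}\,G$. The second gives $\mathrm{sig}(G+B)+\mathrm{sig}(G-B)=\mathrm{sig}\,G+\mathrm{sig}\,\mathcal G$. Therefore,

$$n_+(G\pm B)=n_+(G)=n_+(\mathcal G). \tag{S11}$$

**Even sector.** In the mirror-even sector of the wall, take $S=\{0,1,2\}$. After rescaling $\psi_0$, the Schur complement is the quadratic form

$$\mathcal M(\psi_0,a)=\tfrac12E\psi_0^2-2\psi_0(\delta a_1+t'a_2)+a^TGa-t'a_1^2 ,$$

where $a_1$ and $a_2$ now denote the components of $a$. Since $E_1<0$, we have $n_+[\mathcal M(E_1)]\le2$. Equations (S7) and (S10) give

$$\mathcal N\ge n_+[\mathcal M(E_2)]-n_+[\mathcal G(E_2)] .$$

We show that the right-hand side is positive for each type of upper edge.

**Case $x_+=0$.** Here $\mathcal G(E_2)<0$ and $E_2>0$. The vector $(\psi_0,a)=(1,0)$ makes $\mathcal M$ positive.

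**Case $0<x_+<4$.** By Eqs. (S9) and (S11), $G$ is negative definite near $E_+$. Since it increases, it has a limit there.

The Bloch wave at the edge has $k\ne0,\pi$, so it is not an eigenfunction of inversion. A solution is determined by $(a_0,b_{-1})$, and hence both $a_0\pm b_{-1}$ are nonzero. Both $\Gamma_\pm$ therefore diverge, and $\det[G(E_+)\pm B]=0$.

These two conditions read $\det G=t'^2$ and $\delta G_{22}=2t'G_{12}$. Writing $G_{22}=-2t'^2/r$ with $r>0$, we find

$$a^TG(E_+)a=-\frac{(\delta a_1+2t'a_2)^2}{2r}-\frac{r a_1^2}{2}.$$

Maximizing over $a$ at $\psi_0=1$ gives

$$2\max_a\mathcal M=E_++r+\frac{\delta^2}{r+2t'}\ \ge\ E_++r+\frac{\delta^2}{r+s}\ \ge\ E_++\frac{\delta^2}{s}>0 .$$

The middle step uses $\delta<s$, and the last uses Eq. (S2). By continuity, $\mathcal M(E_2)$ has a positive direction.

**Case $x_+=4$.** The Bloch wave at the edge is nondegenerate, with $a_j=-b_j=v\equiv(1,-1)^T$. It dominates the divergence of $\Gamma_-$, so that $\Gamma_-/\mathrm{tr}\,\Gamma_-\to vv^T/2$. Thus $G+B$ has an eigenvector $v_E\to v$ whose eigenvalue tends to zero from below.

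With $C=B+\mathrm{diag}(t',0)$, we have $Cv=(\delta,t')^T$ and

$$\mathcal M=(\tfrac12E+\delta-t')\psi_0^2-(a+\psi_0v)^TC(a+\psi_0v)+a^T(G+B)a .$$

The first coefficient tends to $d/2$, and $C_{22}=0$. Choose $\psi_0=-\xi$ and $a=\xi v_E+\eta\,(0,1)^T$.

If $n_+(\mathcal G)=0$, we set $\eta=0$ and obtain $\mathcal M\to d\xi^2/2>0$. If $n_+(\mathcal G)=1$, Eq. (S11) shows that the other eigenvalue of $G+B$ is positive. It increases with $E$, so it exceeds some $\gamma>0$ near the edge. Then

$$\mathcal M\ge\tfrac12d\,\xi^2+\tfrac12\gamma\,\eta^2-o(\xi^2+\eta^2),$$

which gives two positive directions. In all cases, $\mathcal N\ge1$. ∎

### Supplementary Note 6. Connected walls with hoppings of one sign

**Weak links.** We first show that $g$ is bounded up to both edges of the central gap. Near an edge where $G$ is definite, Eq. (S11) gives $\det G>|\det B|=t'^2$. Monotonicity keeps $G$ bounded there, so $g$ is bounded.

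The matrix $G$ can be indefinite near an edge only if $x_+=4$. Its positive eigenvalue then increases toward the edge. Its negative eigenvalue stays away from zero, because $v_E^TGv_E\to2t'-\delta<0$ by property (b). So $g$ is bounded in this case too.

Suppose that a disconnected core has no level in $[E_-,E_+]$. The resolvent on the core and contact atoms is then uniformly bounded in the gap. By Dyson's equation, the cut bonds can be given small nonzero values without creating a central-gap state.

**Five-membered ring.** In the single-atom wall, give hopping $\delta$ to the bonds $(0,1)$, $(1,3)$, $(3,4)$, $(4,2)$ and $(2,0)$. Make all other bonds of these five atoms weak. The ring levels are $2\delta\cos(2\pi j/5)$.

For $(t,t',\delta)=(14,4,7)$, in units of 10 meV, Eq. (S2) gives $-\sqrt{58}\le E_-<E_+\le4$. No ring level lies in this range, so the wall has no central-gap state. For the same parameters, $\delta(3s-\delta)=329<448=8p$, and

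$$P(0,x)=3136x^2-7077x+19604$$

has no real zero. Since $-s<0<s-2\delta$, the energy $E=0$ lies in the central gap, as stated in the main text.

**General construction.** Assume $E_+(E_+-E_-)<2\delta^2$. If $E_+\le0$, isolated atoms suffice to fill the reserved block of Note 3.

Otherwise, take the sites $0,\dots,4\ell$ with all interchain hoppings equal to $\delta$. Join the even sites by a large uniform hopping $T$. Form isolated dimers $(4j+1,4j+3)$ with hopping $\tau>0$ on the odd sites.

As $T\to\infty$, the only level of the even chain that stays finite is its zero mode, $\psi_{4j}=(-1)^j/\sqrt{\ell+1}$. This mode couples to a single combination of the dimer levels $-\tau$, with squared amplitude $2\ell\delta^2/(\ell+1)$. Each finite level therefore tends to $\pm\tau$ or to a root of

$$E(E+\tau)=\frac{2\ell\,\delta^2}{\ell+1}.$$

Choose $\tau$ slightly above $|E_-|\ge E_+$, then $\ell$ large, and finally $T$ large. All levels then lie outside $[E_-,E_+]$. Each cluster contains $4\ell+1$ atoms, so $m$ copies fill the reserved block. The resulting wall has no negative hopping and no central-gap state. ∎
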